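\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand{\csr}{C^{*}_{r}}
\newcommand{\B}{\mathscr B}
\newcommand{\E}{\mathscr E}
\newcommand{\CC}{\mathscr C}
\newcommand{\X}{\mathscr X}
\newcommand{\HH}{\mathcal H}
\newcommand{\BI}{\B_{I}}
\newcommand{\BqI}{\B^{I}}
\newcommand{\go}{G^{(0)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{\,#1\,\}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\let\phi\varphi
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\begin{document}
\title{Exact Sequences of Fell Bundle \cs-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p:\B\to G$ be a Fell bundle over a locally compact groupoid with a Haar system, and let $I$ be an invariant ideal in the \cs-algebra over $\go$. We prove that
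\[
0\longrightarrow\cs(G,\BI)\longrightarrow\cs(G,\B)\longrightarrow\cs(G,\BqI)\longrightarrow0
\]
is exact without assuming that $G$ is Hausdorff or second countable, or that $\B$ is saturated or separable. For Hausdorff $G$, we prove that the reduced sequence is exact for all $\B$ and $I$ if and only if $G$ is amenable at infinity. This condition is shown to be equivalent to exactness in the sense of Kirchberg and Wassermann, to strong amenability at infinity if $G$ is $\sigma$-compact, and to exactness of $\csr(G)$ if $G$ is \'etale. This answers two questions of Anantharaman-Delaroche.
\end{abstract}

\maketitle

\section*{Introduction}

A Fell bundle $p:\B\to G$ over a groupoid describes a generalized action of $G$ on the \cs-algebra $A=\Gamma_{0}(\go;\B)$, and $\cs(G,\B)$ plays the part of the crossed product. The first ideals of $\cs(G,\B)$ to understand are those that come from invariant ideals $I$ of $A$. Ionescu and Williams attached Fell bundles $\BI$ and $\BqI$ to such an ideal and proved that
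\begin{equation}\label{eq:full}
0\longrightarrow\cs(G,\BI)\longrightarrow\cs(G,\B)\longrightarrow\cs(G,\BqI)\longrightarrow0
\end{equation}
is exact \cite[Theorem~3.7]{IW}. Their proof rests on the Disintegration Theorem of \cite{MW}, so $G$ is second countable and Hausdorff and $\B$ is separable and saturated. Buss, Holkar and Meyer recently removed the countability and saturation hypotheses, deferring non-Hausdorff groupoids to later work \cite{BHM}. Non-Hausdorff \'etale groupoids can be handled with inverse semigroups \cite{KM}, and Renault treated twisted actions on continuous fields in the second countable case \cite{Ren}. The lack of a disintegration theorem for general Fell bundles over non-Hausdorff groupoids is pointed out in \cite{BM2}.

Our first result is that \eqref{eq:full} is exact with none of these hypotheses (Theorem~\ref{thm-full}). In place of disintegration, we show that every $*$-representation of the convolution algebra on a pre-Hilbert space is bounded by Hahn's $I$-norm (Theorem~\ref{thm-bounded}). No continuity is assumed, so $\cs(G,\B)$ depends only on the underlying $*$-algebra. This bound was known for continuous representations when $G$ is Hausdorff \cite{BHM}, and for twisted \'etale groupoids \cite{BKM,Nes}.

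We then turn to the reduced sequence
\begin{equation}\label{eq:red}
0\longrightarrow\csr(G,\BI)\longrightarrow\csr(G,\B)\longrightarrow\csr(G,\BqI)\longrightarrow0,
\end{equation}
which can fail to be exact \cite{HLS}. A Hausdorff groupoid is called \emph{KW-exact}, after Kirchberg and Wassermann, if \eqref{eq:red} is exact whenever $\B$ comes from an action of $G$ on a \cs-algebra. Exel showed that this suffices for all Fell bundles over a discrete group \cite{Exel}, and LaLonde did the same for separable saturated bundles over second countable groupoids \cite{LaL}. The problem is to say which groupoids have this property. A locally compact group is KW-exact if and only if it is amenable at infinity \cite{BCL,OS}. For groupoids, Anantharaman-Delaroche proved that amenability at infinity implies KW-exactness, and obtained the converse for groupoids equivalent to an inner amenable \'etale one \cite{AD}. Not all \'etale groupoids are inner amenable \cite{BK}. The first two problems listed at the end of the introduction to \cite{AD} ask whether KW-exactness is always equivalent to (strong) amenability at infinity, and whether the same is true of exactness of $\csr(G)$ when $G$ is \'etale.

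Our second result, Theorem~\ref{thm-red}, is that for a Hausdorff groupoid $G$ the sequence \eqref{eq:red} is exact for all $\B$ and $I$ precisely when $G$ is amenable at infinity, and that both questions have positive answers. We do not treat \eqref{eq:red} for non-Hausdorff groupoids.

Ideals in \cs-algebras are closed and two-sided, and $M(A)$ is the multiplier algebra of $A$. Scalar inner products $(\cdot\mid\cdot)$ are linear in the first variable. Compact sets need not be Hausdorff, and all Banach bundles are upper semicontinuous.

\section{Preliminaries}

We call a space \emph{locally compact} if each point has a compact Hausdorff neighborhood. An open set is \emph{small} if it is relatively compact in some Hausdorff open set. Throughout, $G$ is a locally compact groupoid with open range map and Hausdorff unit space $\go$. The fibres $G^{u}=r^{-1}(u)$ and $G_{u}=s^{-1}(u)$ are Hausdorff; for instance, the diagonal of $G^{u}$ is given by the closed conditions $s(x)=s(y)$ and $xy^{-1}=u$. We fix a Haar system. This is a left invariant family of Radon measures $\lambda^{u}$ with support $G^{u}$ such that $u\mapsto\lambda^{u}(\phi)$ is continuous whenever $\phi\in C_{c}(U)$ and $U$ is open and Hausdorff. We write $\lambda_{u}$ for the image of $\lambda^{u}$ under inversion. Note that $\sup_{u}\lambda^{u}(K)<\infty$ for compact $K$.

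We need the following facts about Banach bundles over locally compact Hausdorff spaces; see \cite[Appendix~A]{MW} and \cite[\S1]{IW}. Every element lies on a continuous section $f$, and the tubes $\set{b:p(b)\in V,\ \|b-f(p(b))\|<\eps}$ with $V$ open form a basis. A section is continuous if, for every $\eps>0$, it is within $\eps$ of a continuous section near each point. Finally, suppose that a space of sections of a family of Banach spaces is fibrewise dense and has upper semicontinuous norm functions. Then the Hofmann--Fell Theorem provides a unique Banach bundle topology making these sections continuous.

Let $\E$ be a Banach bundle over a locally compact space $Z$. Sections over open subsets will be extended by zero. We let $\CC(Z;\E)$ be the span of the spaces $\Gamma_{c}(U;\E)$ with $U$ open and Hausdorff. It is also the span of the spaces $\Gamma_{0}(U;\E)$ with $U$ small, and it equals $\Gamma_{c}(Z;\E)$ if $Z$ is Hausdorff. For compact $K\subset U$, let $\Gamma_{K}(U;\E)$ be the space of continuous sections on $U$ supported in $K$, with the supremum norm. We give $\CC(Z;\E)$ the locally convex inductive limit topology defined by these spaces. Partitions of unity show that it is enough to use sets $U$ subordinate to any given open cover.

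\begin{lemma}\label{lem-int}
Let $\rho:Z\to\go$ be continuous and let $Z*G=\set{(z,x):\rho(z)=r(x)}$. Integration in $x$ with respect to $\lambda^{\rho(z)}$ is a continuous linear map from $\CC(Z*G;\operatorname{pr}_{1}^{*}\E)$ to $\CC(Z;\E)$. If $V\subset Z$ and $U\subset G$ are open and Hausdorff, it maps $\Gamma_{c}(V*U;\operatorname{pr}_{1}^{*}\E)$ into $\Gamma_{c}(V;\E)$.
\end{lemma}

\begin{proof}
The sets $V*U$ cover $Z*G$, so we may work in one of them. By a partition of unity argument, a compactly supported continuous section on $V*U$ is a uniform limit of finite sums of products $e(z)\phi(x)$, with $e$ and $\phi$ supported in fixed compact subsets of $V$ and $U$. Such a product integrates to the continuous section $z\mapsto e(z)\lambda^{\rho(z)}(\phi)$. Both assertions now follow because the $\lambda^{u}$ are uniformly bounded on compact sets.
\end{proof}

A \emph{Fell bundle} is a Banach bundle $p:\B\to G$ with a continuous, associative, bilinear multiplication $B(x)\times B(y)\to B(xy)$ and a continuous conjugate linear involution $B(x)\to B(x^{-1})$. We require that $(ab)^{*}=b^{*}a^{*}$, that $\|ab\|\le\|a\|\|b\|$, that $\|b^{*}b\|=\|b\|^{2}$, and that $b^{*}b\ge0$ in the \cs-algebra $A(u):=B(u)$, where $u=s(p(b))$. We write $A=\Gamma_{0}(\go;\B)$.

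The space $\CC(G;\B)$ is a $*$-algebra under
\[
f*g(z)=\int f(x)g(x^{-1}z)\,d\lambda^{r(z)}(x)\quad\text{and}\quad f^{*}(x)=f(x^{-1})^{*}.
\]
Indeed, if $f\in\Gamma_{c}(U;\B)$ and $g\in\Gamma_{c}(V;\B)$, the integrand is continuous and compactly supported on the Hausdorff open set $\set{(z,x):x\in U,\ x^{-1}z\in V}$. By Lemma~\ref{lem-int}, $f*g\in\CC(G;\B)$, and $f*g\in\Gamma_{c}(W;\B)$ if $UV$ lies in a Hausdorff open set $W$. Elements of $\CC(G;\B)$ restrict to continuous compactly supported sections on each $G^{u}$ and $G_{u}$, so Fubini's Theorem applies as usual. To keep the letter $I$ free, we denote Hahn's norm by
\[
\|f\|_{1}=\sup_{u}\max\Bigl\{\int\|f(x)\|\,d\lambda^{u}(x),\int\|f(x)\|\,d\lambda_{u}(x)\Bigr\}.
\]

Each $B(x)$ is a nondegenerate left $A(r(x))$-module, so $m\in M(A)$ acts on sections by $(mf)(x)=m(r(x))f(x)$. This action preserves $\Gamma_{c}(U;\B)$: near a given point, $f$ is uniformly close to $af$ for some $a\in A$, and $(ma)f$ is continuous. We have $(mf)^{*}*g=f^{*}*(m^{*}g)$. Functions in $C_{0}(\go)$ act as central multipliers of $A$.

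\section{Representations of $\CC(G;\B)$}\label{sec:reps}

By a \emph{$*$-representation} of $\CC(G;\B)$ on a pre-Hilbert space $\HH_{0}$ we mean a homomorphism $L$ into the linear operators on $\HH_{0}$ such that $(L(f)\xi\mid\eta)=(\xi\mid L(f^{*})\eta)$. In this section we fix such an $L$ and a unit vector $\xi\in\HH_{0}$, and put $\omega(f)=(L(f)\xi\mid\xi)$.

The first lemma uses an iteration of the kind introduced by Ng and Warner for complete metrizable algebras \cite{NW}. It can be used here because the supports can be made to shrink.

\begin{lemma}\label{lem-cts}
The functional $\omega$ is continuous.
\end{lemma}

\begin{proof}
If not, there is an $x_{0}\in G$ such that $\omega$ is unbounded in the supremum norm on $\Gamma_{c}(V;\B)$ for every Hausdorff open neighborhood $V$ of $x_{0}$. Choose small symmetric open neighborhoods $W_{0}\supset W_{1}\supset\cdots$ of $s(x_{0})$ in $G$ with $W_{k+1}W_{k+1}\subset W_{k}$. Let $C=1+\sup_{u}\lambda^{u}(W_{0})$. If $g,h\in\Gamma_{0}(W_{k+1};\B)$, then $g*h\in\Gamma_{0}(W_{k};\B)$ and $\|g*h\|_{\infty}\le C\|g\|_{\infty}\|h\|_{\infty}$. Choose small open neighborhoods $V_{k}$ of $x_{0}$ with $V_{k}^{-1}V_{k}\subset W_{k}$, and then $f_{k}\in\Gamma_{c}(V_{k};\B)$ with
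\[
|\omega(f_{k})|\ge1\quad\text{and}\quad\|f_{k}^{*}*f_{k}\|_{\infty}\le1/(8C).
\]

The sequences $(g_{k})_{k\ge0}$ with $g_{k}=g_{k}^{*}\in\Gamma_{0}(W_{k};\B)$ and $\|g_{k}\|_{\infty}\le1/(4C)$ form a complete metric space in the supremum metric. The map $(g_{k})\mapsto(f_{k}^{*}*f_{k}+g_{k+1}*g_{k+1})$ sends this space to itself and has Lipschitz constant at most $1/2$. Let $(g_{k})$ be its fixed point and put $t_{k}=\omega(g_{k})$. Then
\[
t_{k}=\|L(f_{k})\xi\|^{2}+\|L(g_{k+1})\xi\|^{2}\ge1+t_{k+1}^{2}\ge t_{k+1}+\tfrac34
\]
for all $k$. This is impossible for a sequence of nonnegative numbers.
\end{proof}

Let $\HH$ be the completion of $L(\CC(G;\B))\xi$. If $m\in M(A)$ and $c=(\|m\|^{2}-m^{*}m)^{1/2}$, then
\[
\|m\|^{2}\|L(g)\xi\|^{2}-\|L(mg)\xi\|^{2}=\|L(cg)\xi\|^{2}\ge0.
\]
Hence $\pi(m)L(g)\xi=L(mg)\xi$ defines a representation $\pi$ of $M(A)$ on $\HH$. The form in the next lemma is suggested by the Hilbert modules used in \cite{BHM}.

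\begin{lemma}\label{lem-pos}
Let $U\subset G$ be open and Hausdorff, and let $Z=\set{(x,y)\in U\times G:r(x)=r(y)}$. For $F,F'\in\CC(Z;\operatorname{pr}_{2}^{*}\B)$, the formula
\[
\langle F,F'\rangle(z)=\iint F(x,y)^{*}F'(x,yz)\,d\lambda^{r(y)}(x)\,d\lambda_{r(z)}(y)
\]
defines an element of $\CC(G;\B)$, and $\omega(\langle F,F\rangle)\ge0$.
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be open and Hausdorff. Suppose that $F$ and $F'$ are continuous on $Z\cap(U\times V)$ and $Z\cap(U\times V')$ and are supported in fixed compact subsets of these sets. Then the integrand is continuous on the Hausdorff open set $\set{(z,y,x):x\in U,\ y\in V,\ yz\in V'}$ and is supported in a fixed compact subset. Two applications of Lemma~\ref{lem-int}, followed by Lemma~\ref{lem-cts}, show that $\langle F,F'\rangle\in\CC(G;\B)$ and that $|\omega(\langle F,F'\rangle)|\le C\|F\|_{\infty}\|F'\|_{\infty}$, with $C$ depending only on the chosen sets.

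A general $F$ is a finite sum of such sections. Approximating each summand as in Lemma~\ref{lem-int}, we need only prove positivity when $F(x,y)=\sum_{i=1}^{n}\psi_{i}(x)g_{i}(y)$ with $\psi_{i}\in C_{c}(U)$ and $g_{i}\in\CC(G;\B)$. The functions $c_{ij}(u)=\lambda^{u}(\bar\psi_{i}\psi_{j})$ form a positive matrix over $C_{0}(\go)$. Thus
\[
\omega(\langle F,F\rangle)=\sum_{i,j}\omega\bigl(g_{i}^{*}*(c_{ij}g_{j})\bigr)=\sum_{i,j}\bigl(\pi(c_{ij})L(g_{j})\xi\bigm|L(g_{i})\xi\bigr)\ge0.\qedhere
\]
\end{proof}

For $v\in\HH$, let $\mu_{v}$ be the Radon measure on $\go$ given by $c\mapsto(\pi(c)v\mid v)$. Its mass is at most $\|v\|^{2}$.

\begin{lemma}\label{lem-local}
Let $v=L(g)\xi$ and $w=L(h)\xi$. Suppose that $U$ is open and Hausdorff, and that $f\in\Gamma_{c}(U;\B)$ and $\phi\in C_{c}(U)$ satisfy $\|f(x)\|\le\phi(x)$ for all $x$. Then
\[
2\,|(L(f)w\mid v)|\le\int\lambda^{u}(\phi)\,d\mu_{v}(u)+\int\lambda_{u}(\phi)\,d\mu_{w}(u).
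\]
\end{lemma}

\begin{proof}
Let $\psi=\phi^{1/2}$. Put $k=f/\psi$ where $\psi>0$, and $k=0$ elsewhere. Since $\|k(x)\|\le\psi(x)$, we have $k\in\Gamma_{c}(U;\B)$. Define
\[
F(x,y)=\psi(x)g(y)\quad\text{and}\quad F'(x,y)=k(x)h(x^{-1}y).
\]
Then $\langle F,F'\rangle=g^{*}*f*h$ and $\langle F,F\rangle=g^{*}*(cg)$, where $c(u)=\lambda^{u}(\phi)$. Substituting $x=yt^{-1}$ and using Fubini's Theorem and invariance, we get
\begin{align*}
\langle F',F'\rangle(z)&=\iint h(t)^{*}k(yt^{-1})^{*}k(yt^{-1})h(tz)\,d\lambda_{r(z)}(y)\,d\lambda_{r(z)}(t)\\
&=\bigl(h^{*}*(ah)\bigr)(z),\qquad\text{where }a(u)=\int k(x)^{*}k(x)\,d\lambda_{u}(x).
\end{align*}
Here $a\in A$ by Lemma~\ref{lem-int}, and $0\le a(u)\le\lambda_{u}(\phi)1$. So $\omega(\langle F,F\rangle)$ and $\omega(\langle F',F'\rangle)$ are bounded by the two integrals in the statement. By Lemma~\ref{lem-pos}, $2|\omega(\langle F,F'\rangle)|$ is at most their sum.
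\end{proof}

\begin{thm}\label{thm-bounded}
Let $p:\B\to G$ be a Fell bundle over a locally compact, not necessarily Hausdorff, groupoid with a Haar system. Every $*$-representation $L$ of $\CC(G;\B)$ on a pre-Hilbert space satisfies $\|L(f)\|\le\|f\|_{1}$.
\end{thm}

\begin{proof}
Let $v$ and $w$ be as in Lemma~\ref{lem-local} and of norm at most one, and put $\ell(f)=(L(f)w\mid v)$. Fix $f=\sum_{i=1}^{n}f_{i}$, with $f_{i}\in\Gamma_{c}(U_{i};\B)$ and $U_{i}$ small. For Borel sets $E\subset\bigcup_{i}U_{i}$, let
\[
\nu(E)=\frac12\int\lambda^{u}(E)\,d\mu_{v}(u)+\frac12\int\lambda_{u}(E)\,d\mu_{w}(u).
\]
If $E$ is open in some $U_{i}$, then $u\mapsto\lambda^{u}(E)$ is bounded, and it is the supremum of the upward directed family of continuous functions $u\mapsto\lambda^{u}(\phi)$ with $\phi\in C_{c}(E)$ and $0\le\phi\le1$. The same holds for $\lambda_{u}$. Radon integrals commute with such suprema. Together with the monotone class theorem, this shows that $\nu$ is a well-defined finite Borel measure whose restriction to each $U_{i}$ is Radon. Since the norm of a continuous section is upper semicontinuous, taking the infimum over $\phi$ in Lemma~\ref{lem-local} gives
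\begin{equation}\label{eq:local}
|\ell(k)|\le\int\|k(x)\|\,d\nu(x)\quad\text{for }k\in\Gamma_{c}(U_{i};\B).
\end{equation}

We must now allow for cancellation among the $f_{i}$. For nonempty $S\subset\{1,\dots,n\}$, let $U_{S}=\bigcap_{i\in S}U_{i}$ and $E_{S}=U_{S}\setminus\bigcup_{i\notin S}U_{i}$. Given $\phi_{S}\in C_{c}(U_{S})$, we have $f=\sum_{S}k_{S}+\sum_{i}k_{i}'$, where
\[
k_{S}=\phi_{S}\sum_{i\in S}f_{i}\in\Gamma_{c}(U_{S};\B)\quad\text{and}\quad k_{i}'=f_{i}-\sum_{S\ni i}\phi_{S}f_{i}\in\Gamma_{c}(U_{i};\B).
\]
Let each $\phi_{S}$ tend to $1_{E_{S}}$ in $L^{1}(\nu)$. The sets $E_{S}$ with $i\in S$ partition $U_{i}$, so $\int\|k_{i}'\|\,d\nu\to0$. Also $\int\|k_{S}\|\,d\nu\to\int_{E_{S}}\|f\|\,d\nu$. Applying \eqref{eq:local} to each term, we obtain $|\ell(f)|\le\int\|f\|\,d\nu\le\|f\|_{1}$.

Thus $L(f)$ has norm at most $\|f\|_{1}$ on $L(\CC(G;\B))\xi$, for every $f$. Consequently
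\[
\|L(f)\xi\|^{2}=(L(f^{*})L(f)\xi\mid\xi)\le\|f\|_{1}\|L(f)\xi\|.
\]
Since $\xi$ was an arbitrary unit vector, we are done.
\end{proof}

The algebra $\cs(G,\B)$ is usually defined by means of the representations that are $\|\cdot\|_{1}$-decreasing, or of those that are continuous. By Theorem~\ref{thm-bounded}, either definition gives the enveloping \cs-algebra of the abstract $*$-algebra $\CC(G;\B)$.

\section{Invariant Ideals}

\subsection{Preliminaries}

Let $I$ be an ideal in $A$, and let $I(u)$ be its image in $A(u)$. We call $I$ \emph{invariant} if
\[
I(r(x))B(x)=B(x)I(s(x))\quad\text{for all }x\in G.
\]
Both sides are closed subspaces by the Cohen Factorization Theorem. For saturated bundles, the Rieffel correspondence shows that this is the notion used in \cite[\S3]{IW}. Fix an invariant ideal $I$, write $B_{I}(x)$ for the above subspace, and put $B^{I}(x)=B(x)/B_{I}(x)$. These are the fibres of $\BI$ and $\BqI$. We write $q$ for the quotient map $\B\to\BqI$ and for the maps it induces on sections. The following construction is that of \cite{IW}, carried out locally.

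\begin{prop}\label{prop-bundles}
With the relative and quotient topologies, $\BI$ and $\BqI$ are Fell bundles. If $U$ is open and Hausdorff, then $q$ maps $\Gamma_{0}(U;\B)$ onto $\Gamma_{0}(U;\BqI)$ with kernel $\Gamma_{0}(U;\BI)$.
\end{prop}

\begin{proof}
By invariance, $\BI$ is self-adjoint and is stable under multiplication by $\B$ on either side. Each of its elements lies on a local continuous section $af$ with $a\in I$, and this section takes values in $\BI$. Hence $p|_{\BI}$ is open and $\BI$ is a Fell bundle.

For $f\in\Gamma_{c}(U;\B)$, the function $\|qf(\cdot)\|$ is the infimum of the functions $\|(f+g)(\cdot)\|$ with $g\in\Gamma_{c}(U;\BI)$, so it is upper semicontinuous. The Hofmann--Fell Theorem makes $\BqI|_{U}$ a Banach bundle. The image of a tube about $f$ is the corresponding tube about $qf$, and the preimage of the latter is the union of the tubes about the sections $f+g$. Thus $q$ is continuous and open over $U$, so these local topologies are the restrictions of the quotient topology. Since $q\times q$ is an open surjection, the induced operations are continuous. If $(e_{i})$ is an approximate identity for $I(s(x))$ and $b\in B(x)$, then $\|q(b)\|^{2}=\lim\|b-be_{i}\|^{2}=\|q(b^{*}b)\|$. The other axioms are inherited from $\B$.

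Given $c\in\Gamma_{0}(U;\BqI)$ and $\eps>0$, patching local approximate lifts gives $f\in\Gamma_{c}(U;\B)$ with $\|f\|_{\infty}\le\|c\|_{\infty}+\eps$ and $\|qf-c\|_{\infty}\le\eps$. Iterating and summing a series yields a lift of $c$. The assertion about the kernel is clear.
\end{proof}

\subsection{The Exact Sequence}

If $G$ is not Hausdorff, a sum of local sections may take values in $\BI$ although its terms do not, and the sum need not be continuous. The next lemma deals with this; compare \cite[Appendix~B]{BM1}.

\begin{lemma}\label{lem-alg}
The $*$-homomorphism $q:\CC(G;\B)\to\CC(G;\BqI)$ is surjective and has kernel $\CC(G;\BI)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-bundles}, we need only show that $qf=0$ implies $f\in\CC(G;\BI)$. Write $f=\sum_{i=1}^{n}f_{i}$, with $f_{i}\in\Gamma_{0}(U_{i};\B)$ and $U_{i}$ small. We use induction on $n$, the case $n=1$ being clear.

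The section $qf_{n}$ vanishes off $O=\bigcup_{i<n}(U_{i}\cap U_{n})$, so it belongs to $\Gamma_{0}(O;\BqI)$. Expand it as an absolutely convergent series in $\Gamma_{c}(O;\BqI)$, and split each term with a partition of unity. This gives $qf_{n}=\sum_{i<n}c_{i}$ with $c_{i}\in\Gamma_{0}(U_{i}\cap U_{n};\BqI)$. Lift $c_{i}$ to $g_{i}\in\Gamma_{0}(U_{i}\cap U_{n};\B)$. Then
\[
f=\Bigl(f_{n}-\sum_{i<n}g_{i}\Bigr)+\sum_{i<n}(f_{i}+g_{i}).
\]
The first term lies in $\Gamma_{0}(U_{n};\BI)$. Since $f_{i}+g_{i}\in\Gamma_{0}(U_{i};\B)$, the inductive hypothesis applies to the second.
\end{proof}

\begin{thm}\label{thm-full}
Let $p:\B\to G$ be a Fell bundle, not necessarily saturated or separable, over a locally compact, not necessarily Hausdorff, groupoid with a Haar system. Then \eqref{eq:full} is exact for every invariant ideal $I$ in $A$. More generally, for every algebraic $*$-ideal $J$ in $\CC(G;\B)$, the sequence of enveloping \cs-algebras
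\[
0\longrightarrow\cs(J)\longrightarrow\cs(G,\B)\longrightarrow\cs\bigl(\CC(G;\B)/J\bigr)\longrightarrow0
\]
is defined and exact.
\end{thm}

\begin{proof}
Let $L'$ be a nondegenerate representation of $J$ on a Hilbert space $\HH$, and let $\HH_{0}$ be the span of $L'(J)\HH$. For $g\in\CC(G;\B)$ and $f_{i},f\in J$ we have
\[
\Bigl(\sum_{i}L'(g*f_{i})\xi_{i}\Bigm|L'(f)\xi\Bigr)=\Bigl(\sum_{i}L'(f_{i})\xi_{i}\Bigm|L'(g^{*}*f)\xi\Bigr).
\]
Hence $L(g)L'(f)\xi=L'(g*f)\xi$ gives a well-defined $*$-representation of $\CC(G;\B)$ on $\HH_{0}$. It is bounded by Theorem~\ref{thm-bounded}, and it extends $L'$. Therefore $\cs(J)$ is the closure $\bar J$ of $J$ in $\cs(G,\B)$, which is an ideal. The representations of $\cs(G,\B)/\bar J$ correspond to the representations of $\CC(G;\B)$ that vanish on $J$. So this quotient is the enveloping \cs-algebra of $\CC(G;\B)/J$.

To obtain \eqref{eq:full}, take $J=\CC(G;\BI)$ and use Lemma~\ref{lem-alg}, together with Theorem~\ref{thm-bounded} for $\BI$ and $\BqI$.
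\end{proof}

\section{The Reduced Sequence}

\subsection{Preliminaries}

From now on $G$ is \emph{Hausdorff}. Let $L^{2}(G_{u};\B)$ be the Hilbert $A(u)$-module completion of $\Gamma_{c}(G_{u};\B)$ for the inner product $\int\zeta(y)^{*}\zeta'(y)\,d\lambda_{u}(y)$. Left convolution by $f\in\Gamma_{c}(G;\B)$ defines an adjointable operator $\Lambda_{u}(f)$ on it, and $\csr(G,\B)$ is the completion of $\Gamma_{c}(G;\B)$ in the norm $\|f\|_{r}=\sup_{u}\|\Lambda_{u}(f)\|$. Put $\|g\|_{2}=\sup_{u}\|g|_{G_{u}}\|$.

If $c=(g^{*}*h)(z)$, then $c^{*}c$ is the inner product of $y\mapsto g(yz^{-1})c$ with $h$ in $L^{2}(G_{s(z)};\B)$. Thus $\|c\|^{2}\le\|g\|_{2}\|c\|\|h\|_{2}$. Taking $h=f*g$ gives
\begin{equation}\label{eq:sup}
\|g^{*}*f*g\|_{\infty}\le\|g\|_{2}^{2}\|f\|_{r}.
\end{equation}

Only exactness in the middle is at issue in \eqref{eq:red}. Indeed, if $f\in\Gamma_{c}(G;\BI)$, then $\Lambda_{u}(f)$ has range in $L^{2}(G_{u};\BI)$. The estimate $\|\Lambda_{u}(f)\zeta\|^{2}\le\|\zeta\|\|\Lambda_{u}(f^{*})\Lambda_{u}(f)\zeta\|$ then shows that the two reduced norms of $f$ agree. Also, for any $f\in\Gamma_{c}(G;\B)$, the inequality $\langle\Lambda_{u}(f)\zeta,\Lambda_{u}(f)\zeta\rangle\le\|f\|_{r}^{2}\langle\zeta,\zeta\rangle$ passes to $A(u)/I(u)$. So $q$ extends to a surjection $q_{r}$ of the reduced algebras.

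A locally compact Hausdorff groupoid $H$ with a Haar system is (topologically) \emph{amenable} if there is a net $(a_{i})$ in $C_{c}(H)$ such that $a_{i}^{*}*a_{i}\to1$ uniformly on compact sets; see \cite[\S2.2]{ADR}. The customary normalization $a_{i}^{*}*a_{i}\le1$ on the units is obtained by dividing $a_{i}(y)$ by $\max\{1,a_{i}^{*}*a_{i}(s(y))\}^{1/2}$.

If $Y$ is a locally compact Hausdorff $G$-space with anchor map $\sigma$, then $G\ltimes Y=\set{(x,t):s(x)=\sigma(t)}$ is a groupoid in which $(x,t)$ goes from $t$ to $x\cdot t$. Its source fibre over $t$ is identified with $G_{\sigma(t)}$, and this gives it a Haar system. As in \cite{AD}, $G$ is \emph{amenable at infinity} if $G\ltimes Y$ is amenable for some $Y$ with $\sigma$ proper and surjective. It is \emph{strongly amenable at infinity} if $Y$ can be chosen so that $\sigma$ also has a continuous section.

\begin{thm}\label{thm-red}
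Let $G$ be a locally compact Hausdorff groupoid with a Haar system. The following are equivalent.
\begin{enumerate}
\item The sequence \eqref{eq:red} is exact for every Fell bundle $\B$ over $G$ and every invariant ideal $I$.
\item $G$ is KW-exact.
\item $G$ is amenable at infinity.
\end{enumerate}
If $G$ is $\sigma$-compact, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{3}
\item $G$ is strongly amenable at infinity.
\end{enumerate}
If $G$ is \'etale, with the counting measures, then \textnormal{(a)--(c)} are equivalent to
\begin{enumerate}\setcounter{enumi}{4}
\item $\csr(G)$ is an exact \cs-algebra.
\end{enumerate}
\end{thm}

The proof occupies the rest of the paper. We first derive (a) from (c) using Theorem~\ref{thm-full}. Next we show that each of (b) and (e) forces the fibres $G_{u}$ to have Yu's property~A uniformly. From this we build an amenable $G$-space.

\subsection{Amenable Actions}

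For separable saturated bundles, the next lemma is contained in \cite{SW}. Our proof adapts Godement's argument for compactly supported positive definite functions.

\begin{lemma}\label{lem-amen}
If $G$ is amenable, then $\cs(G,\B)=\csr(G,\B)$ for every Fell bundle $\B$ over $G$.
\end{lemma}

\begin{proof}
Let $L$, $\xi$ and $\omega$ be as in \S\ref{sec:reps}. Let $a\in C_{c}(G)$ and $h=a^{*}*a$. If $g\in\Gamma_{c}(G;\B)$ and $F(x,y)=a(x^{-1}y)g(y)$, then $\langle F,F\rangle$ is the pointwise product $h\cdot(g^{*}*g)$. So Lemma~\ref{lem-pos}, with $U=G$, shows that for each $g$,
\[
\tau(f)=\omega\bigl(h\cdot(g^{*}*f*g)\bigr)
\]
is a positive functional on $\Gamma_{c}(G;\B)$ with a unit adjoined. Since $h$ has compact support, Lemma~\ref{lem-cts} and \eqref{eq:sup} imply that $\tau$ is bounded for the reduced norm. It therefore extends to a positive functional on $\csr(G,\B)$ with a unit adjoined, and $\tau(f^{*}*f)\le\|f\|_{r}^{2}\tau(1)$. Letting $h\to1$ uniformly on compact sets, we get $\|L(f)L(g)\xi\|\le\|f\|_{r}\|L(g)\xi\|$. As at the end of the proof of Theorem~\ref{thm-bounded}, it follows that $\|L(f)\|\le\|f\|_{r}$.
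\end{proof}

\begin{prop}\label{prop-ca}
If $G$ is amenable at infinity, then \eqref{eq:red} is always exact.
\end{prop}

\begin{proof}
Let $H=G\ltimes Y$ be amenable, with $\sigma$ proper and surjective. A prime will denote the pull-back along $H\to G$. Then $(\BI)'$ and $(\BqI)'$ are the bundles associated to the invariant ideal $\Gamma_{0}(Y;(\BI)')$ for $\B'$. Since $\sigma$ is proper, $f'(x,t)=f(x)$ defines a $*$-homomorphism $\Gamma_{c}(G;\B)\to\Gamma_{c}(H;\B')$. It is isometric for the reduced norms because $\Lambda_{t}(f')=\Lambda_{\sigma(t)}(f)$ and $\sigma$ is onto. The same holds for $\BqI$.

Let $b\in\ker q_{r}$. Then $b'$ vanishes in $\csr(H,(\BqI)')$. By Theorem~\ref{thm-full} and Lemma~\ref{lem-amen}, $b'$ lies in the closure of $\Gamma_{c}(H;(\BI)')$. Let $(e_{i})$ be an approximate identity for $I$. Left multiplication by $e_{i}(r(x))$ is a contraction on both $\csr(G,\B)$ and $\csr(H,\B')$. Near each point, a section $g\in\Gamma_{c}(H;(\BI)')$ can be uniformly approximated by sections $ag_{1}$ with $a\in I$ and $g_{1}\in\Gamma_{c}(H;\B')$. By compactness $e_{i}g\to g$ uniformly, and hence in norm. Thus $e_{i}b'\to b'$, and so $e_{i}b\to b$. Since $e_{i}b\in\csr(G,\BI)$, we have $b\in\csr(G,\BI)$.
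\end{proof}

\subsection{A $G$-Space of Operators}

Let $\HH_{u}=L^{2}(G_{u},\lambda_{u})$. The formula $(R_{x}\zeta)(y)=\zeta(yx)$ defines unitaries $R_{x}:\HH_{s(x)}\to\HH_{r(x)}$ with $R_{xy}=R_{x}R_{y}$. For $\phi\in C_{c}(G)$ and $y\in G$, define $\phi_{y}\in\HH_{s(y)}$ by
\[
\phi_{y}(z)=\phi(zy^{-1}).
\]
Then $\phi_{u}=\phi|_{G_{u}}$ for $u\in\go$, and $R_{x}^{-1}\phi_{y}=\phi_{yx}$. Let
\[
\X=\coprod_{u\in\go}\set{T\in B(\HH_{u}):T=T^{*},\ \|T\|\le1},
\]
with projection $\sigma:\X\to\go$. Give $\X$ the weakest topology making $\sigma$ and all the functions $T\mapsto(T\phi_{\sigma(T)}\mid\psi_{\sigma(T)})$, for $\phi,\psi\in C_{c}(G)$, continuous. Let $G$ act by $x\cdot T=R_{x}TR_{x}^{-1}$.

\begin{lemma}\label{lem-X}
The space $\X$ is a locally compact Hausdorff $G$-space, and $\sigma$ is proper. The function $(T\phi_{y}\mid\psi_{y'})$ is jointly continuous on $\set{(T,y,y'):s(y)=s(y')=\sigma(T)}$. If $O\subset G$ is open and $C\subset\mathbb C$ is closed, then
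\[
\set{T\in\X:(T\phi_{y}\mid\phi_{y'})\in C\text{ whenever }y,y'\in G_{\sigma(T)}\text{ and }y'y^{-1}\in O}
\]
is closed and invariant. So is $\set{T\in\X:T\ge0}$.
\end{lemma}

\begin{proof}
The vectors $\phi_{u}$ are dense in $\HH_{u}$, so $\X$ is Hausdorff. Let $(T_{i})$ be a universal net with $u_{i}=\sigma(T_{i})\to u$. The limit of $(T_{i}\phi_{u_{i}}\mid\psi_{u_{i}})$ exists and is bounded by $\|\phi_{u}\|\|\psi_{u}\|$. It therefore defines a self-adjoint contraction on $\HH_{u}$, which is the limit of $(T_{i})$. Hence $\sigma$ is proper and $\X$ is locally compact.

Given $y_{0}$, choose $\phi'\in C_{c}(G)$ with $\phi'_{s(y_{0})}=\phi_{y_{0}}$. The function $y\mapsto\|\phi_{y}-\phi'_{s(y)}\|^{2}$ is continuous by Lemma~\ref{lem-int}, and it vanishes at $y_{0}$. Doing the same for $\psi$ gives joint continuity. Since $((x\cdot T)\phi_{y}\mid\psi_{y'})=(T\phi_{yx}\mid\psi_{y'x})$, the action is continuous and the displayed set is invariant. Suppose that $T_{i}\to T$ with $T_{i}$ in that set, and that $y,y'\in G_{\sigma(T)}$ satisfy $y'y^{-1}\in O$. As $s$ is open, we can pass to a subnet and find $y_{i}\to y$ and $y_{i}'\to y'$ with source $\sigma(T_{i})$. Eventually $y_{i}'y_{i}^{-1}\in O$, so $(T\phi_{y}\mid\phi_{y'})\in C$. The last assertion is clear.
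\end{proof}

Each $\phi\in C_{c}(G)$ thus gives a continuous function
\[
k_{\phi}(x,T)=(T\phi_{s(x)}\mid\phi_{x})
\]
on $G\ltimes\X$. Let $X\subset\X$ be closed and invariant, and let $T\in X$ with $u=\sigma(T)$. The regular representation $\Lambda_{T}$ sends $g\in C_{c}(G\ltimes X)$ to the integral operator on $\HH_{u}$ with kernel $(y',y)\mapsto g(y'y^{-1},y\cdot T)$. For $g=k_{\phi}$ this kernel is $(T\phi_{y}\mid\phi_{y'})$. Since $\Lambda_{u}(\phi)\zeta=\int\zeta(y)\phi_{y}\,d\lambda_{u}(y)$, we have
\begin{equation}\label{eq:taut}
\Lambda_{T}(k_{\phi})=\Lambda_{u}(\phi)^{*}\,T\,\Lambda_{u}(\phi)
\end{equation}
whenever $k_{\phi}$ has compact support on $G\ltimes X$.

\subsection{Uniform Property A}

Call $K\subset G$ \emph{balanced} if it is compact and $K=K^{-1}\supset r(K)$. Every compact set lies in a balanced one. For $F\subset G$, put
\[
E(F,K)=\set{(y,y')\in F\times F:s(y)=s(y'),\ y'y^{-1}\in K}.
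\]
We say that $G$ has \emph{uniform property A} if for each balanced $K$ and each $\eps>0$ there is a compact $D\subset G$ with the following property. For every $u\in\go$ and every compact $F\subset G_{u}$ with $r(F)\subset K$, there are finitely many $a_{j}\in C(F,\mathbb R)$, each vanishing off a set $Dz_{j}$ with $z_{j}\in G_{u}$, such that
\begin{equation}\label{eq:A}
\Bigl|\sum_{j}a_{j}(y)a_{j}(y')-1\Bigr|<\eps\quad\text{for all }(y,y')\in E(F,K).
\end{equation}
Note that $E(F,K)$ is then compact and symmetric and contains the diagonal of $F$.

For discrete metric spaces, the failure of property~A is witnessed by operators whose spectrum cannot be detected locally. This idea is due to Sako \cite{Sako} and to Roe and Willett \cite{RW}, and it underlies \cite{BCL}. We produce such operators by a separation argument and regard them as points of $\X$.

\begin{prop}\label{prop-bA}
If $G$ is KW-exact, then $G$ has uniform property A.
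\end{prop}

\begin{proof}
Fix a nonempty balanced $K$ and $\eps>0$. Choose nonnegative $\theta,\phi\in C_{c}(G)$ with $\lambda_{v}(\theta)=1$ for $v\in r(K)$ and $\lambda^{v}(\phi)\ge1$ for $v\in r(\supp\theta)$. Let $N$ be a balanced set containing $K$, $\supp\theta$ and $\supp\phi$. Choose a nonnegative $\chi\in C_{c}(G)$ equal to $1$ on $N^{4}$. Put
\[
b=\|\theta\|_{\infty},\qquad c=1+\sup_{v}\lambda_{v}(\chi)^{1/2},\qquad\delta=\eps/(2bc^{2}).
\]

We first use exactness to choose $D$. Let $X$ be the set of $T\in\X$ such that $(T\phi_{y}\mid\phi_{y'})=0$ whenever $y'y^{-1}\notin N^{5}$, and let $X_{+}$ be the set of positive operators in $X$. Both sets are closed and invariant, and $k=k_{\phi}$ has compact support on $G\ltimes X$. By \eqref{eq:taut}, $k$ is self-adjoint and its image in $\csr(G\ltimes X_{+})$ is positive. So the negative part $k_{-}\in\csr(G\ltimes X)$ has image zero. Now $\csr(G\ltimes X)=C_{0}(X)\rtimes_{r}G$. KW-exactness, applied to the ideal $C_{0}(X\setminus X_{+})$, provides $g\in C_{c}(G\ltimes(X\setminus X_{+}))$ with $\|k_{-}-g\|_{r}<\delta$.

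The set $\Omega=s(\supp g)$ is compact and contains no positive operator. Hence there is a finite set $\Psi\subset C_{c}(G)$ such that each $T\in\Omega$ satisfies $(T\psi_{\sigma(T)}\mid\psi_{\sigma(T)})<0$ for some $\psi\in\Psi$. Suppose that $T\in X$, that $u=\sigma(T)$, and that
\begin{equation}\label{eq:locpos}
(T\psi_{z}\mid\psi_{z})\ge0\quad\text{for all $\psi\in\Psi$ and $z\in G_{u}$.}
\end{equation}
Then the orbit of $T$ misses $\Omega$, so $\Lambda_{T}(g)=0$ and $\|\Lambda_{T}(k)_{-}\|<\delta$. By \eqref{eq:taut},
\begin{equation}\label{eq:almost}
\Lambda_{u}(\phi)^{*}\,T\,\Lambda_{u}(\phi)\ge-\delta.
\end{equation}
We claim that $D=\bigcup_{\psi\in\Psi}N\supp\psi$ has the required property.

Suppose that it fails for some $u$ and $F$, and let $E=E(F,K)$. Let $\mathcal P\subset C(E,\mathbb R)$ be the convex cone generated by the functions $a(y)a(y')$, where $a\in C(F,\mathbb R)$ vanishes off some $Dz$ with $z\in G_{u}$. Then $\mathcal P$ misses the open ball of radius $\eps$ about $1$. The Hahn--Banach Theorem gives a real Radon measure $m$ on $E$ with
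\begin{equation}\label{eq:m}
\|m\|\le1,\qquad m\ge0\text{ on }\mathcal P,\qquad m(E)\le-\eps.
\end{equation}
After averaging with its flip, we may assume that $m$ is symmetric. Let $w$ be the common marginal of $|m|$ on $F$.

Choose a nonnegative $\eta_{0}\in C_{c}(G_{u})$ that is strictly positive on $N^{2}F$ and has norm at most one in $\HH_{u}$. Define $\eta\in C_{c}(G_{u})$ and $h\in C(F)$ by
\[
\eta(z)=\eta_{0}(z)+\Bigl(\int\chi(zy^{-1})\,dw(y)\Bigr)^{1/2}\quad\text{and}\quad h(y)=(\Lambda_{u}(\phi)\eta\mid\theta_{y}).
\]
Then $\|\eta\|\le c$. For $y\in F$, the function $\theta_{y}$ is a probability density supported in $Ny$. At each point $z$ of its support,
\[
(\Lambda_{u}(\phi)\eta)(z)=\int\phi(x)\eta(x^{-1}z)\,d\lambda^{r(z)}(x)\ge\min_{N^{2}y}\eta.
\]
Moreover, $\chi(z'z^{-1})=1$ for all $z,z'\in N^{2}y$. It follows that
\begin{equation}\label{eq:h}
h(y)>0\quad\text{and}\quad h(y)^{2}\ge w(N^{2}y).
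\end{equation}

Define $S:\HH_{u}\to C(F)$ by $S\zeta(y)=(\zeta\mid\theta_{y})/h(y)$. By Jensen's inequality,
\[
\int|S\zeta|^{2}\,dw\le\int|\zeta(z)|^{2}\int_{Nz}\frac{\theta(zy^{-1})}{h(y)^{2}}\,dw(y)\,d\lambda_{u}(z)\le b\|\zeta\|^{2}.
\]
For the last step, note that $y\in Nz$ implies $Nz\subset N^{2}y$, so that $h(y)^{2}\ge w(Nz)$ by \eqref{eq:h}. By the Cauchy--Schwarz inequality and the symmetry of $m$,
\[
(T\zeta\mid\zeta')=\frac1b\int_{E}S\zeta(y)\overline{S\zeta'(y')}\,dm(y,y')
\]
defines a self-adjoint contraction $T$ on $\HH_{u}$.

The function $S\phi_{z}$ vanishes off $N^{2}z$. Hence $(T\phi_{z}\mid\phi_{z'})=0$ unless $z'z^{-1}\in N^{2}KN^{2}\subset N^{5}$, and so $T\in X$. For $\psi\in\Psi$, the real and imaginary parts of $S\psi_{z}$ vanish off $Dz$. Since $m$ is symmetric and nonnegative on $\mathcal P$, \eqref{eq:locpos} holds. Finally $S\Lambda_{u}(\phi)\eta=1$, so \eqref{eq:almost} gives
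\[
m(E)=b\,\bigl(T\Lambda_{u}(\phi)\eta\bigm|\Lambda_{u}(\phi)\eta\bigr)\ge-b\delta c^{2}=-\eps/2.
\]
This contradicts \eqref{eq:m}.
\end{proof}

The next result is a groupoid version of Nishikawa's theorem on Schreier graphs \cite{Nis}. As in that work, the point is to bound the cardinality of supports before bounding their diameter.

\begin{prop}\label{prop-eA}
If $G$ is \'etale and $\csr(G)$ is exact, then $G$ has uniform property A.
\end{prop}

\begin{proof}
Fix a balanced $K$ and $\eps>0$. Let $\delta>0$ be small, depending only on $\eps$. Represent $\csr(G)$ faithfully on $\ell^{2}(G)=\bigoplus_{u}\ell^{2}(G_{u})$, with standard basis $(e_{y})$. Covering $K$ by bisections, we find finitely many contractions $f_{i}\in C_{c}(G)$ such that for each $x\in K$, some $f_{i}$ satisfies $f_{i}e_{y}=e_{xy}$ for all $y\in G^{s(x)}$.

By Kirchberg's theorem, a faithful representation of an exact \cs-algebra is a nuclear map \cite[Theorem~3.9.1]{BO}. So there are unital completely positive maps $\alpha:\csr(G)+\mathbb C1\to M_{n}$ and $\beta:M_{n}\to B(\ell^{2}(G))$ with $\|\beta\alpha(f_{i})-f_{i}\|<\delta$. By Stinespring's Theorem, $\alpha=W^{*}\pi(\cdot)W$ and $\beta=V^{*}(\cdot\otimes1)V$ for a representation $\pi$ and isometries $W:\mathbb C^{n}\to\HH_{\pi}$ and $V:\ell^{2}(G)\to\mathbb C^{n}\otimes\HH'$. Put $\eta_{y}=(W\otimes1)Ve_{y}$, and let $\rho_{y}$ be the density operator on $\HH'$ given by
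\[
\Tr(\rho_{y}t)=((1\otimes t)\eta_{y}\mid\eta_{y})=((1\otimes t)Ve_{y}\mid Ve_{y}).
\]
It has rank at most $n$, and $\sum_{y}\rho_{y}\le n1$ by Bessel's inequality.

Let $(y,y')\in E(G,K)$. For some $i$, the contraction $P=\pi(f_{i})\otimes1$ satisfies $\operatorname{Re}(P\eta_{y}\mid\eta_{y'})\ge1-\delta$. Thus $\|P\eta_{y}-\eta_{y'}\|$ and $\|P^{*}\eta_{y'}-\eta_{y}\|$ are at most $\sqrt{2\delta}$. Since $P$ commutes with $1\otimes B(\HH')$, the trace norm of $\rho_{y}-\rho_{y'}$ is at most $2\sqrt{2\delta}$. The Powers--St\o rmer inequality gives
\begin{equation}\label{eq:PS}
1-\sqrt{2\delta}\le\Tr(\rho_{y}^{1/2}\rho_{y'}^{1/2})\le1.
\end{equation}

Obtain $b_{y}$ from $\rho_{y}^{1/2}$ by replacing the eigenvalues below $\tau=\delta/\sqrt n$ by zero. This changes it by at most $\delta$ in Hilbert--Schmidt norm, and $0\le b_{y}\le\rho_{y}/\tau$. The Gram matrix $\kappa=(\Tr(b_{y}b_{y'}))_{y,y'\in G}$ has nonnegative entries and row sums at most $n/\tau^{2}$. It is therefore a bounded positive operator on $\ell^{2}(G)$. Choose a real polynomial in $\kappa$ within $\delta$ of $\kappa^{1/2}$. This is a real symmetric matrix whose rows have $\ell^{1}$-norm at most some constant $C$. Let $c$ be the matrix obtained by deleting its entries of modulus less than $\delta^{2}/C$. Then $\|ce_{y}-\kappa^{1/2}e_{y}\|\le2\delta$ for all $y$, and there is an integer $l\ge1$ bounding the number of nonzero entries in each row and column of $c$. By \eqref{eq:PS}, if $\delta$ is small enough then
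\[
\Bigl|\sum_{z}c(y,z)c(y',z)-1\Bigr|<\eps\quad\text{for all }(y,y')\in E(G,K).
\]

Now let $F\subset G_{u}$ be finite with $r(F)\subset K$. Restrict each column $c(\cdot,z)$ to $F$, and split it according to the connected components of its support in the graph $E(F,K)$. We obtain finitely many nonzero functions $a_{j}$, each supported in a set $K^{l}z_{j}$ with $z_{j}\in F$. The splitting does not change the above sum when $(y,y')\in E(F,K)$. Thus \eqref{eq:A} holds with $D=K^{l}$.
\end{proof}

Uniform property~A involves one fibre at a time. The next lemma supplies continuity across the fibres.

\begin{lemma}\label{lem-glue}
Suppose that $G$ has uniform property A. For every compact $K\subset G$ and $0<\eps<1$ there is a balanced $M$ with the following property. For every compact $F\subset G$ there is a finite family of real functions $a_{j}\in C_{c}(G)$ such that the kernel $\kappa(y,y')=\sum_{j}a_{j}(y)a_{j}(y')$, defined for $s(y)=s(y')$, satisfies
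\[
|\kappa|\le1,\qquad\kappa=0\text{ off }E(G,M),\qquad\kappa\ge1-\eps\text{ on }E(F,K).
\]
If $G$ is $\sigma$-compact, the same holds for $F=G$ with a family whose supports are locally finite.
\end{lemma}

\begin{proof}
We may assume that $K$ is balanced and that $r(F)\subset K$. Let $D$ correspond to $K$ and $\eps/4$, and let $M$ be a balanced neighborhood of $DD^{-1}$. By compactness, each set $Dz$ has an open neighborhood $V$ in $G$ with $VV^{-1}\subset M$. For $u\in s(F)$, apply \eqref{eq:A} to $F\cap G_{u}$, and extend each resulting function to a real function $a_{j}\in C_{c}(V)$ for such a $V$. Dividing by $\max\{1,\sum_{j}a_{j}^{2}\}^{1/2}$ gives a family $(a_{j}^{u})$ whose kernel satisfies the first two conditions and exceeds $1-\eps/2$ on $E(F\cap G_{u},K)$. Since $E(F,K)$ is compact, this inequality persists on $E(F\cap G_{v},K)$ for $v$ in an open neighborhood $O_{u}$ of $u$. Choose finitely many real $\gamma_{i}\in C_{c}(O_{u_{i}})$ such that $\sum_{i}\gamma_{i}^{2}\le1$, with equality on $s(F)$. The functions $(\gamma_{i}\circ s)a_{j}^{u_{i}}$ prove the first assertion, with $\eps/2$ in place of $\eps$.

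Now suppose that $G$ is the union of the interiors of compact sets $C_{1}\subset C_{2}\subset\cdots$. Choose $\chi_{n}\in C_{c}(G)$ with $0\le\chi_{n}\le1$ such that $\chi_{n+1}=1$ on $C_{n}\cup\supp\chi_{n}\cup K\supp\chi_{n}$. Then $\ell=\sum_{n}(1-\chi_{n})$ is a continuous proper function $G\to[0,\infty)$. Let $(y,y')\in E(G,K)$, and let $n$ be the first index for which $\chi_{n}$ is nonzero at $y$ or at $y'$. All later functions equal $1$ at both points, so $|\ell(y)-\ell(y')|\le1$.

Let $\beta(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\beta(t)=0$ otherwise. The map $t\mapsto(\beta(t-n))_{n\ge0}$ is uniformly continuous from $[0,\infty)$ to the unit sphere of $\ell^{2}$. So for small $\delta>0$, the nonnegative functions $\alpha_{n}(y)=\beta(\delta\ell(y)-n)$ satisfy
\[
\sum_{n}\alpha_{n}^{2}=1\quad\text{and}\quad\sum_{n}\alpha_{n}(y)\alpha_{n}(y')\ge1-\eps/2\text{ on }E(G,K).
\]
Their supports are compact and locally finite. Let $(a_{n,j})_{j}$ be the family constructed above for $F=\supp\alpha_{n}$. Then the functions $\alpha_{n}a_{n,j}$ have the required properties, because $(1-\eps/2)^{2}\ge1-\eps$.
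\end{proof}

\begin{prop}\label{prop-Ac}
If $G$ has uniform property A, then $G$ is amenable at infinity. If $G$ is also $\sigma$-compact, then it is strongly amenable at infinity.
\end{prop}

\begin{proof}
Let $O\subset G$ be open and relatively compact, and let $0<\eps<1$. Choose a nonnegative $\psi\in C_{c}(G)$ with $\lambda_{v}(\psi)=1$ for $v\in r(\overline O)\cup s(\overline O)$, and let $N=\supp\psi$. Let $M$ be given by Lemma~\ref{lem-glue} for $K=N\overline ON^{-1}$ and $\eps$, and put $d=1+\sup_{v}\lambda_{v}(M)$. Let $Y_{O,\eps}$ be the set of positive $T\in\X$ such that
\begin{equation}\label{eq:Y}
\begin{aligned}
d\,(T\psi_{y}\mid\psi_{y'})&\in[1-\eps,1]&&\text{if }y'y^{-1}\in O,\\
(T\psi_{y}\mid\psi_{y'})&=0&&\text{if }y'y^{-1}\notin N^{-1}MN.
\end{aligned}
\end{equation}
It is closed and invariant by Lemma~\ref{lem-X}.

Let $\kappa$ be the kernel given by Lemma~\ref{lem-glue} for a compact set $F$, and let $T_{u}^{F}$ be the integral operator on $\HH_{u}$ with kernel $\kappa/d$. It is positive, and it is a contraction by the Schur test. It satisfies the second condition in \eqref{eq:Y}. If $y'y^{-1}\in O$, then $\psi_{y}$ and $\psi_{y'}$ are probability densities on $Ny$ and $Ny'$, so the first condition holds for this pair once $F\supset Ny\cup Ny'$. Hence any weak cluster point of $T_{u}^{F}$, as $F$ increases, lies in $Y_{O,\eps}$. Thus $\sigma(Y_{O,\eps})=\go$. If $G$ is $\sigma$-compact, we can take $F=G$, and $u\mapsto T_{u}^{G}$ is then a section of $Y_{O,\eps}$. It is continuous because, for $\phi,\phi'\in C_{c}(G)$,
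\[
d\,(T_{u}^{G}\phi_{u}\mid\phi'_{u})=\sum_{j}\lambda_{u}(\phi a_{j})\,\lambda_{u}(a_{j}\overline{\phi'})
\]
is a finite sum of continuous functions of $u$.

Let $Y$ be the fibre product over $\go$ of all the spaces $Y_{O,\eps}$. By Tychonoff's Theorem, $Y$ is a locally compact Hausdorff $G$-space with proper surjective anchor map. The anchor map has a continuous section if $G$ is $\sigma$-compact. It remains to see that $H=G\ltimes Y$ is amenable.

Let $C\subset H$ be compact and let $0<\eps<1$. Choose a nonnegative $e\in C_{c}(H)$ with integral one over each source fibre $H_{t}$ with $t\in r(C)\cup s(C)$. Choose $O$ to contain the image in $G$ of $C'=(\supp e)C(\supp e)^{-1}$. Let $k$ be the pull-back to $H$ of the function $d\,k_{\psi}$ on $G\ltimes Y_{O,\eps}$. By \eqref{eq:Y}, $k\in C_{c}(H)$ and $|k-1|\le\eps$ on $C'$. The values of $e^{*}*k*e$ on $C$ are averages of values of $k$ on $C'$, so they too are within $\eps$ of $1$. By \eqref{eq:taut}, $k$ is positive in $\csr(H)$. Hence there is a $g\in C_{c}(H)$ with $\|e\|_{2}^{2}\|g^{*}*g-k\|_{r}<\eps$. By \eqref{eq:sup}, the function $a=g*e$ satisfies $|a^{*}*a-1|<2\eps$ on $C$.
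\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-red}]
Condition (b) is a special case of (a). Propositions \ref{prop-bA} and~\ref{prop-Ac} show that (b) implies (c), and that it implies (d) if $G$ is $\sigma$-compact. Clearly (d) implies (c), and (c) implies (a) by Proposition~\ref{prop-ca}. For the trivial action on a constant bundle with fibre $B$, the reduced crossed product is the minimal tensor product $\csr(G)\otimes B$. So (b) implies (e). If $G$ is \'etale, then (e) implies (c) by Propositions \ref{prop-eA} and~\ref{prop-Ac}.
\end{proof}

\begin{remark}
If $G$ is second countable, then so is $\X$. In that case Proposition~\ref{prop-bA} uses exactness only for separable commutative coefficient algebras. Moreover, a cofinal sequence of pairs $(O,\eps)$ suffices in Proposition~\ref{prop-Ac}, so $Y$ can be taken second countable. Theorem~\ref{thm-red} therefore also holds under the separability conventions of \cite{AD,IW,LaL}.
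\end{remark}

\end{document}
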